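\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{introthmA}{Theorem A}
\newtheorem*{introthmB}{Theorem B}
\newtheorem*{introthmC}{Theorem C}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{subsubsection}

\newcommand{\s}{\sigma}
\newcommand{\bF}{\breve F}
\newcommand{\bW}{\breve W}
\newcommand{\bS}{\breve{\mathbb S}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Adm}{Adm}

\begin{document}

\title[Component stabilizers at parahoric level]{Component stabilizers of affine Deligne--Lusztig varieties at parahoric level}
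\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Zhou and Zhu proved that, for a tame quasi-split group at very special level, the top-dimensional components of an affine Deligne--Lusztig variety have very special stabilizers. We extend this to all reductive groups, all parahoric levels and components of every dimension, under a condition on the level and the cocharacter. The condition holds in their setting and for every regular cocharacter, and for split groups it is necessary. With no condition, we bound the stabilizers from below in terms of the level. We also show that the quasi-split hypothesis cannot simply be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Irreducible components and their stabilizers}
Let $G$ be a connected reductive group over a non-archimedean local field $F$. Write $\bF$ for the completed maximal unramified extension and $\s$ for its Frobenius. An element $b\in G(\bF)$, a cocharacter $\mu$ and a parahoric level $K$ determine an affine Deligne--Lusztig variety $X(\mu,b)_K$, the group-theoretic model for the reduced locus of a Rapoport--Zink space. At Iwahori level there are also the varieties $X_w(b)\subset X_{\le w}(b)$, indexed by the Iwahori--Weyl group. Definitions are given in \S\ref{sec:adlv}. The $\s$-centralizer $J_b(F)$ acts on all of these. We study the stabilizers of their irreducible components.

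Zhou and Y.~Zhu \cite{ZZ} showed that such stabilizers are parahoric. For the variety $X_\mu(b)$ in the affine Grassmannian, X.~Zhu conjectured that they are \emph{very special}, that is, parahoric of maximal volume. For top-dimensional components, this was proved by Xiao--Zhu \cite{XZ} when $b$ is unramified, and by He--Zhou--Zhu \cite[Theorem A]{HZZ} for tamely ramified quasi-split groups, under a mild restriction on $\operatorname{char}F$. Nie \cite{Nie} gave another proof for unramified groups.

At other levels the varieties need not be equidimensional, and less is known. He--Nie--Yu \cite{HNY} and Schremmer--Shimada--Yu \cite{SSY} determined the stabilizers for $X_w(b)$ when the finite part of $w$ is a Coxeter element in a suitable sense. For split $G$ and $w$ of depth at least twice the Coxeter number, Sadhukhan \cite{Sad} compares the top-dimensional components of $X_w(b)$, equivariantly, with those attached to certain cordial elements.

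Let $\Phi$ be the reduced root system underlying the affine Weyl group of $G_{\bF}$, and let $\bW_0$ be its Weyl group. Let $\Phi_K\subset\Phi$ and $\bW_K$ be the root system and Weyl group of the level. Consider the condition
\begin{equation}\tag{R}
\text{every root orthogonal to a $\bW_0$-conjugate of $\mu$ lies in $\Phi_K$.}
\end{equation}
It holds at every level if $\mu$ is regular. It holds for every $\mu$ if $\Phi_K=\Phi$, which is the situation of \cite{HZZ}.

\begin{introthmA}[See Corollary \ref{cor:A} and Proposition \ref{prop:necessary}]
Let $G$ be any connected reductive group over $F$.
\begin{enumerate}
\item If \textup{(R)} holds, then for every $b$, every irreducible component of $X(\mu,b)_K$ has a very special stabilizer in $J_b(F)$.
\item The same holds for $X_w(b)$ and $X_{\le w}(b)$, for every $b$ and every $w$ in the shrunken Weyl chambers (the lowest two-sided cell).
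\item If $G$ is split and \textup{(R)} fails, then for some $b$, a top-dimensional component of $X(\mu,b)_K$ has a stabilizer which is not special.
\end{enumerate}
\end{introthmA}

For split groups, this classifies the pairs $(\mu,K)$ for which Zhu's conjecture holds. Even in the affine Grassmannian, part (1) removes from \cite[Theorem A]{HZZ} the hypotheses on ramification, on the characteristic, and on the dimension of the component.

When (R) fails, the level still controls the stabilizers. For a parahoric subgroup $\CJ\subset J_b(F)$, let $\iota(\CJ)$ be the index of its Weyl group in the relative Weyl group of $J_b$. Thus $\iota(\CJ)=1$ exactly when $\CJ$ is special.

\begin{introthmB}[See Corollary \ref{cor:B} and Proposition \ref{prop:maximal}]
Let $G,K,\mu,b$ be arbitrary, and let $\CJ$ be the stabilizer of an irreducible component of $X(\mu,b)_K$. Then
\[
\iota(\CJ)\le |\bW_0|/|\bW_K|.
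\]
If $G_\ad$ is $F$-simple, $\mu$ is non-central and $b$ is basic, then $\CJ$ is moreover a maximal parahoric subgroup.
\end{introthmB}

The bound is attained at every level of a split group, by $\mu=0$ and $b=1$.

Very special parahoric subgroups exist in every reductive group. One might therefore hope that \cite[Theorem A]{HZZ} holds at very special level without assuming $G$ quasi-split. This is false. Proposition \ref{prop:counter} gives a counterexample in which $\mu$ is minuscule and $G$ is the unit group of a division algebra of degree $4$. The element $b$ there is not basic. We do not settle the corresponding question for basic $b$, except for inner forms of $\mathrm{GL}_n$, where Theorem B gives a positive answer. Nor do we list all the stabilizers that occur when (R) fails.

\subsection{Application to basic loci}
Consider a Shimura variety for a group $\mathbf G$, with parahoric level $K$ at $p$ and sufficiently small level $\mathrm K^p$ away from $p$. Put $G=\mathbf G_{\mathbb Q_p}$. Suppose that the perfection of its basic locus has the uniformization
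\begin{equation}\tag{$\dagger$}
\mathbf I(\mathbb Q)\backslash X(\mu,b)_K\times \mathbf G(\mathbb A_f^p)/\mathrm K^p,
\end{equation}
where $\mathbf I$ is an inner form of $\mathbf G$ with $\mathbf I(\mathbb A_f)=J_b(\mathbb Q_p)\times\mathbf G(\mathbb A_f^p)$. This holds, for example, for Siegel modular varieties \cite[Theorem 6.30]{RZ}.

\begin{introthmC}[See \S\ref{sec:basic}]
The set of all irreducible components of the basic locus is a finite disjoint union of sets
\[
\mathbf I(\mathbb Q)\backslash\mathbf I(\mathbb A_f)/\CJ\mathrm K^p,
\]
where each $\CJ$ is a parahoric subgroup satisfying the conclusions of Theorem B. For a Siegel modular variety of any genus and any maximal parahoric level, each $\CJ$ is special.
\end{introthmC}

The last assertion was known for principal polarizations \cite{LO} and in genus two \cite{Yu}.

\subsection{The proof of Theorems A and B}
There are three steps.

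\begin{enumerate}
\item Suppose that a reduced word for $w$ contains, as a consecutive factor, the longest element of the Weyl group of a parahoric subgroup $P\subset G(\bF)$. A cyclic shift shows that every stabilizer for $X_{\le w}(b)$ contains a stabilizer at level $P$. It is essential that $P$ need not be $\s$-stable. Under (R) we can take $P$ special.

\item After reducing to $b=1$, we project a general point of a component to the rational panels of the building. Let $f$ be the facet defining the stabilizer. On each panel whose wall avoids $f$, the general point has the same projection as $f$. This forces a Weyl chamber of the stabilizer into a closed Weyl chamber of $P$, and gives the bound in Theorem B.

\item If $P$ is special, step (2) shows that the stabilizer is special. To see that it is very special, we use \cite{HZZ,Nie} and equidimensionality for groups split over $\bF$. For the other groups we give a direct deformation argument.
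\end{enumerate}

The passage to a Levi subgroup follows the method of \cite{GHKR,HV18,HZZ}. The treatment of restrictions of scalars goes back to \cite[\S3.1.3]{Zhu}. The idea of recording the position of a point relative to rational facets comes from the $J$-stratification of Chen--Viehmann \cite{CV} and its study by G\"ortz \cite{Gor}.

\subsection{Outline of the paper}
Section \ref{sec:adlv} fixes notation and applies Deligne--Lusztig reduction in the basic case. Section \ref{sec:red} contains step (1) and the other reductions. Steps (2) and (3) occupy \S\ref{sec:sectors}. The main theorems and the counterexamples are in \S\ref{sec:main}, and basic loci are treated in \S\ref{sec:basic}.

\section{Affine Deligne--Lusztig varieties at parahoric level}\label{sec:adlv}

\subsection{The building}
\subsubsection{}
Choose a maximal $\bF$-split torus of $G$ which is defined over $F$ and contains a maximal $F$-split torus. Let $T$ be its centralizer, $N$ its normalizer, and $\CA$ its apartment in the building of $G_\ad$ over $\bF$. Fix a $\s$-stable alcove $\fa\subset\CA$, with Iwahori subgroup $I\subset G(\bF)$. The Iwahori--Weyl group is $\bW=\bW_a\rtimes\Omega$, with simple reflections $\bS$ and length function $\ell$. We write $\dot w\in N(\bF)$ for a lift of $w$. If $L\subset\bS$ generates a finite group $\bW_L$, then $w_L$ denotes its longest element and $P_L\supset I$ the corresponding parahoric subgroup.

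Take a special vertex of $\fa$ as origin. It need not be fixed by $\s$. The walls of $\CA$ are the zero sets of the \emph{affine roots} $\alpha+n$, for $\alpha\in\Phi$ and $n\in\BZ$. For $x\in\CA$, put $\Phi_x=\{\alpha\in\Phi\mid\alpha(x)\in\BZ\}$, and let $\bW_x\subset\bW_0$ be its Weyl group.

A point or facet $x$ of the building has a parahoric subgroup $P_x\subset G(\bF)$, with pro-unipotent radical $P_x^+$ and reductive quotient $\overline P_x$. We set
\[
\breve\iota(P_x)=[\bW_0:\bW_x]\qquad(x\in\CA),
\]
and extend this to all parahoric subgroups by conjugation. We call $x$ and $P_x$ \emph{special over $\bF$} if this index is $1$.

\subsubsection{}
Schemes are perfect schemes over the residue field $\mathbf k$ of $\bF$; see \cite{Zhu,BS} for affine flag varieties in mixed characteristic. The map $\s$ on $\mathbf k$-points comes from an isomorphism of such schemes. We describe schemes through their points. These descriptions remain valid over algebraically closed extensions of $\mathbf k$, so they also apply to generic points. A \emph{general} point is a $\mathbf k$-point of a suitable dense open subset.

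The \emph{hull} of a subset of $\CA$ is the intersection of the closed half-apartments containing it. We write $\proj_x(y)$ for the facet containing the initial part of a geodesic from $x$ to $y$. We use the following standard facts \cite{BT,Tits}.
\begin{enumerate}
\item[(B1)] The groups $P_x\cap P_y$ and $P_x^+\cap P_y$ are connected. The image of $P_x\cap P_y$ in $\overline P_x$ is the parabolic subgroup attached to $\proj_x(y)$. Since intersections of two parabolic subgroups are connected, the two-sided action of $(P_x\cap P_y)\times(P_x\cap P_{y'})$ on $\overline P_x$ has connected stabilizers.
\item[(B2)] If $c\subset\CA$ is an alcove and $g\in P_c$, then the fixed set of $g$ in $\CA$ is $\CA\cap g\CA$. It is an intersection of half-apartments.
\item[(B3)] If an alcove $c_1$ lies in the hull of an alcove $c$ and a point $y$, then $P_{c_1}P_y\subset P_cP_y$.
\end{enumerate}

\subsection{The size of a parahoric subgroup}
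\subsubsection{}
We call $\s$-stable facets \emph{rational}. The space $\CA^\s$ is an apartment of $G$ over $F$, and its walls are the traces of the walls of $\CA$. Rational alcoves of $\CA$ correspond to alcoves of $\CA^\s$. A \emph{rational panel} is a rational facet $\pi\subset\CA$ which meets $\CA^\s$ in codimension one. For such $\pi$, the Frobenius permutes the simple roots of $\overline P_\pi$ transitively.

Every parahoric subgroup $\CJ$ of $G(F)$ is conjugate to $P_f^\s$ for some $f\in\CA^\s$. The reflections in the walls of $\CA^\s$ through $f$ generate a subgroup of the relative Weyl group, and $\iota(\CJ)$ is its index. Enlarging $\CJ$ cannot increase $\iota(\CJ)$.

By \cite[Proposition 2.2.5]{HZZ}, $P_f^\s$ is very special if and only if it has maximal volume among parahoric subgroups, if and only if $|\Phi_f|$ is maximal among the points of $\CA^\s$. Very special subgroups are special. All of this applies equally to $J_b$.

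\subsection{The varieties}
\subsubsection{}\label{sss:def}
Let $P\subset G(\bF)$ be any parahoric subgroup, and let $D$ be a double coset in $P\backslash G(\bF)/\s(P)$. Put
\[
X_{P,D}(b)=\{gP\in G(\bF)/P\mid g^{-1}b\s(g)\in D\}.
\]
This scheme is locally perfectly of finite type \cite{HV20}. It carries an action of $J_b(F)=\{g\mid g^{-1}b\s(g)=b\}$. Up to equivariant isomorphism, it is unchanged if we replace $(P,D)$ by $(hPh^{-1},hD\s(h)^{-1})$, or $b$ by a $\s$-conjugate.

We write $X_w(b)=X_{I,I\dot wI}(b)$ and $X_{\le w}(b)=\bigcup_{w'\le w}X_{w'}(b)$. For a translation $t^\mu\in\bW$, let $\Adm(\mu)$ be the set of $w$ with $w\le t^{\mu'}$ for some $\mu'\in\bW_0\mu$. For a $\s$-stable $K\subset\bS$ with $\bW_K$ finite, put
\[
X(\mu,b)_K=\{gP_K\mid g^{-1}b\s(g)\in P_K\Adm(\mu)P_K\}.
\]
We set $\Phi_K=\Phi_x$ for $x$ in the facet of $P_K$. In the setting of \cite{HZZ}, the variety $X_\mu(b)$ is open in $X(\mu,b)_K$.

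Let $w_{\mu'}$ be the longest element of $\bW_Kt^{\mu'}\bW_K$. The preimage of $X(\mu,b)_K$ in $G(\bF)/I$ is
\begin{equation}\label{eq:preimage}
\bigcup_{\mu'\in\bW_0\mu}X_{\le w_{\mu'}}(b).
\end{equation}
Taking preimages in $G(\bF)/I$ preserves irreducible components and their stabilizers, since the projection is a bundle of flag varieties.

\subsubsection{}\label{sss:torsors}
For $n\in D$, the two sets
\[
\{h\mid h^{-1}b\s(h)\in Pn\},\qquad \{h\mid h^{-1}b\s(h)\in n\s(P)\}
\]
are $J_b(F)$-equivariant torsors over $X_{P,D}(b)$. Their structure groups are $P\cap\s^{-1}(n^{-1}Pn)$ and $P\cap n\s(P)n^{-1}$, which are connected by (B1). We use these torsors through the next lemma.

\begin{lemma}\label{lem:cover}
Let a group $\Gamma$ act on schemes $X$ and $X'$, and trivially on a scheme $Y$. Let $E\to X'$ be an equivariant torsor under a connected pro-algebraic group, and let $\theta\colon E\times Y\to X$ be an equivariant morphism. Suppose that the generic point of an irreducible component $Z$ of $X$ lies in the image of $\theta$.

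Then $Z$ is the closure of $\theta(E|_{Z'}\times Y')$ for some irreducible components $Z'\subset X'$ and $Y'\subset Y$. In particular $\Stab(Z)\supset\Stab(Z')$.
\end{lemma}

\begin{proof}
The sets $E|_{Z'}\times Y'$ are irreducible and cover $E\times Y$. The image of one of them contains the generic point of $Z$, so its closure is $Z$. This image is stable under $\Stab(Z')$.
\end{proof}

\subsection{Deligne--Lusztig reduction in the basic case}
\subsubsection{}\label{sss:DL}
We recall the reduction method; see \cite[Corollary 2.5.3]{GH} and \cite{He14,He16}. Let $s\in\bS$.
\begin{itemize}
\item If $\ell(sw\s(s))=\ell(w)$, then $X_w(b)\cong X_{sw\s(s)}(b)$.
\item If $\ell(sw\s(s))=\ell(w)-2$, then $X_w(b)$ is the disjoint union of an open $\mathbb G_m$-bundle over $X_{sw}(b)$ and a closed $\mathbb A^1$-bundle over $X_{sw\s(s)}(b)$.
\end{itemize}
All these maps are $J_b(F)$-equivariant.

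By \cite{HN}, a sequence of such steps $w\mapsto sw\s(s)$ takes any $w$ to an element $uy$ of the following kind. The element $y$ is straight, meaning that $\ell(y)=\langle2\rho,\bar\nu_y\rangle$, where $\bar\nu_y$ is its dominant Newton point. The element $u$ lies in a finite $\bW_L$, with $L$ normalized by $y\s$. Moreover $I\dot u\dot yI$ lies in the $\s$-conjugacy class of $\dot y$, and $\dim X_{uy}(\dot y)=\ell(u)=\ell(uy)-\ell(y)$ \cite[Theorems 3.5 and 4.8]{He14}. By induction,
\begin{equation}\label{eq:dim}
\dim X_w(b)\le\ell(w)-\langle2\rho,\bar\nu_b\rangle.
\end{equation}

For $w=u\tau$ with $u\in\bW_a$ and $\tau\in\Omega$, let $\supp(w)$ be the smallest $\tau\s$-stable subset $L\subset\bS$ with $u\in\bW_L$. If $G_\ad$ is $F$-simple, then every proper $\tau\s$-stable subset of $\bS$ generates a finite group.

The first assertion of the next proposition is due to \cite[\S3.1]{ZZ}.

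\begin{proposition}\label{prop:basic}
Let $b$ be basic, let $w\in\bW_a\tau$, and let $Z$ be an irreducible component of $X_w(b)$. Then $\Stab(Z)$ is parahoric. It is a maximal parahoric subgroup if $G_\ad$ is $F$-simple and $\supp(w)$ omits at most one $\tau\s$-orbit.
\end{proposition}

\begin{proof}
Comparing Kottwitz invariants, we may take $b=\dot\tau$. Put $L=\supp(w)$.

Suppose that $\bW_L$ is finite. By Lang's theorem, $X_w(b)$ is the disjoint union of the $J_b(F)$-translates of a classical Deligne--Lusztig variety in $P_L/I$. That variety is irreducible by \cite[Theorem 2]{BR}. So $\Stab(Z)$ is conjugate to $J_b(F)\cap P_L$, and both assertions follow.

Suppose that $\bW_L$ is infinite, and use induction on $\ell(w)$. The length-preserving steps of \S\ref{sss:DL} preserve the support. They cannot alone lead to an element $uy$ as above: the straight element $y$ would be basic, hence of length zero, and $\bW_L$ would be finite. We may therefore assume that $\ell(sw\s(s))=\ell(w)-2$ for some $s$.

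Then $\Stab(Z)$ is the stabilizer of a component of $X_{sw}(b)$ or of $X_{sw\s(s)}(b)$. The supports of these two elements contain $L$, apart possibly from the orbit of $s$. If $G_\ad$ is $F$-simple, then $L=\bS$, so they omit at most one orbit. The induction hypothesis applies.
\end{proof}

\section{Reduction steps}\label{sec:red}

\subsection{Change of level}
\subsubsection{}
We say that $w_L$ is a \emph{factor} of $w$ if $w=uw_Lv$ with $\ell(w)=\ell(u)+\ell(w_L)+\ell(v)$. The set $L$ is not required to be $\s$-stable.

\begin{proposition}\label{prop:level}
Suppose that $w_L$ is a factor of $w$. Then the stabilizer of each irreducible component of $X_{\le w}(b)$ contains the stabilizer of an irreducible component of $X_{P_L,D}(b)$, for some $D$.
\end{proposition}

\begin{proof}
Put $P=P_L$, $A=\overline{I\dot uI}\,P$ and $B=P\,\overline{I\dot vI}$. Then $\overline{I\dot wI}=AB$. Let $n$ run through representatives of $P\backslash G(\bF)/\s(P)$, and set
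\[
E_n=\{h\mid h^{-1}b\s(h)\in Pn\},\qquad Y_n=\{yI\in A^{-1}/I\mid n\s(y)\in B\}.
\]
For $(h,yI)\in E_n\times Y_n$, we have $(hy)^{-1}b\s(hy)\in y^{-1}Pn\s(y)\subset AB$. So $(h,yI)\mapsto hyI$ defines an equivariant morphism $E_n\times Y_n\to X_{\le w}(b)$.

These morphisms are jointly surjective. Indeed, suppose that $g^{-1}b\s(g)=aa'$ with $a\in A$ and $a'\in B$. After replacing $(a,a')$ by $(ak,k^{-1}a')$ for a suitable $k\in P$, we have $a'\s(a)\in Pn$ for one of our representatives $n$. Then $(ga,a^{-1}I)$ lies in $E_n\times Y_n$ and maps to $gI$. Now apply \S\ref{sss:torsors} and Lemma \ref{lem:cover}.
\end{proof}

\subsubsection{}
An element $w$ is \emph{shrunken} if, for every $\alpha\in\Phi$, some wall of direction $\alpha$ separates $\fa$ from $w\fa$. The following is part of Shi's description of the lowest two-sided cell \cite{Shi}.

\begin{lemma}\label{lem:shi}
A shrunken element has a factor $w_L$ with $\breve\iota(P_L)=1$.
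\end{lemma}

\begin{proof}
Let $\CC$ be the Weyl chamber containing $w\fa$, with simple roots $\alpha_i$. Define a special point $p$ by $\alpha_i(p)=\lceil\alpha_i(\fa)\rceil$. Then $\fa\subset p-\CC$, and $w\fa\subset p+\CC$ because $w$ is shrunken.

Let $c_\pm$ be the alcove at $p$ in $p\pm\CC$. For each root $\alpha$ positive on $\CC$, the integer $\lfloor\alpha\rfloor$ is weakly increasing along $\fa,c_-,c_+,w\fa$. Hence a minimal gallery from $\fa$ to $w\fa$ passes through the opposite alcoves $c_-$ and $c_+$. The part between them gives the required factor.
\end{proof}

\subsection{Reduction to $b=1$}

\begin{proposition}\label{prop:levi}
Let $Z$ be an irreducible component of $X_{P,D}(b)$. There are a parahoric subgroup $P'\subset J_b(\bF)$, a double coset $D'$, and an irreducible component $Z'$ of the variety $X_{P',D'}(1)$ for the group $J_b$, such that
\[
\Stab(Z)=\Stab(Z'),\qquad \breve\iota(P')\le\breve\iota(P).
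\]
\end{proposition}

\begin{proof}
We may take $b\in N(\bF)$, by \S\ref{sss:DL}. Put $\phi(g)=b\s(g)b^{-1}$ and $D_1=Db^{-1}$. The variety is then defined by the condition $g^{-1}\phi(g)\in D_1$.

A power of $\phi$ acts on $\CA$ as translation by a vector $\nu$. Let $M\subset G(\bF)$ be the Levi subgroup whose roots are those orthogonal to $\nu$. Then $(M,\phi)$ is $J_b(\bF)$ with its Frobenius \cite{Kot}. Let $U$ be the unipotent radical, of one of the two parabolic subgroups defined by $\pm\nu$, which is contracted by $\phi$. The map $\lambda(u)=u^{-1}\phi(u)$ is an automorphism of the ind-scheme $U$. Its inverse is
\[
y\longmapsto\bigl(y\,\phi(y)\,\phi^2(y)\cdots\bigr)^{-1}.
\]
This is a morphism, because on a bounded set and modulo any congruence subgroup only finitely many factors contribute.

By the Iwasawa decomposition, we may conjugate $P$ so that $P=P_x$ with $x\in\CA$, and the generic point of $Z$ lies in $UMP/P$. Let $P'=M\cap P$. This is a parahoric subgroup of $M$, and its Weyl group is the stabilizer of $\nu$ in $\bW_x$. The Weyl group of $M$ is the stabilizer of $\nu$ in $\bW_0$. Hence $\breve\iota(P')\le\breve\iota(P)$.

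Let $n$ run through representatives of $P'\backslash M/\phi(P')$, and set
\[
E_n=\{m\in M\mid m^{-1}\phi(m)\in n\phi(P')\},\qquad Y_n=U\cap D_1n^{-1}.
\]
For $u\in U$ and $m\in E_n$, we have $(um)^{-1}\phi(um)=m^{-1}\lambda(u)m\cdot m^{-1}\phi(m)$. So $umP$ lies in $X_{P,D}(b)$ if and only if $m^{-1}\lambda(u)m\in Y_n$. The equivariant morphisms
\[
E_n\times Y_n\to X_{P,D}(b),\qquad (m,y)\mapsto\lambda^{-1}(mym^{-1})\,mP,
\]
therefore cover $X_{P,D}(b)\cap UMP/P$.

Lemma \ref{lem:cover} gives $Z'$ with $\Stab(Z')\subset\Stab(Z)$. The retraction $umP\mapsto mP'$ is equivariant, and it sends the generic point of $Z$ to that of $Z'$. This gives the opposite inclusion.
\end{proof}

\begin{corollary}\label{cor:parahoric}
For each variety defined in \S\ref{sss:def}, the stabilizer of every irreducible component is parahoric.
\end{corollary}

\begin{proof}
Each component is the closure of a component of some $X_{P,D}(b)$. Apply Proposition \ref{prop:levi}, pass to Iwahori level, and use Proposition \ref{prop:basic}.
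\end{proof}

\subsection{Reduction to absolutely simple groups}

\begin{proposition}\label{prop:simple}
Consider the assertion that, whenever $\breve\iota(P)=1$, all irreducible components of $X_{P,D}(1)$ have very special stabilizers. If it holds for absolutely simple adjoint groups over all local fields, then it holds for all reductive groups.
\end{proposition}

\begin{proof}
The map of perfect affine flag varieties induced by $G\to G_\ad$ is an isomorphism on each connected component. It carries a component $Z$ onto a component of the corresponding variety for $G_\ad$. The two stabilizers are parahoric and have the same preimage in $G_{\mathrm{sc}}(F)$, so they belong to the same facet. We may thus assume that $G$ is adjoint. Passing to a direct factor, we may assume that $G=\operatorname{Res}_{F'/F}G'$ with $G'$ absolutely simple.

Let $d$ be the residue degree of $F'/F$, and let $\s'$ be the Frobenius over $F'$. We can identify $G(\bF)$ with $G'(\breve F')^d$ in such a way that
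\[
\s(g_1,\dots,g_d)=(\s'(g_d),g_1,\dots,g_{d-1}).
\]
Write $P=\prod P_i$ and $D=\prod D_i$. Then $X_{P,D}(1)$ consists of the tuples $(g_iP_i)$ satisfying
\[
g_1^{-1}\s'(g_d)\in D_1,\qquad g_i^{-1}g_{i-1}\in D_i\quad(2\le i\le d).
\]
Let $n$ run through representatives of $P_d\backslash G'(\breve F')/\s'(P_d)$. Define $Y_n$ by these same conditions, with $g_d$ replaced by $1$ and $\s'(g_d)$ by $n$. Put $E_n=\{h\mid h^{-1}\s'(h)\in n\s'(P_d)\}$. The diagonal action gives jointly surjective equivariant morphisms $E_n\times Y_n\to X_{P,D}(1)$.

By Lemma \ref{lem:cover} and the assertion for $G'$, each stabilizer contains a very special subgroup of $G'(F')=G(F)$. Being parahoric, it equals that subgroup.
\end{proof}

\section{Irreducible components and the building}\label{sec:sectors}

\subsection{Projection to rational panels}
\subsubsection{}\label{sss:setup}
Throughout this section, $Z$ is an irreducible component of $X_{P_x,D}(1)$, with $x\in\CA$. After translating $Z$ by an element of $G(F)$, we have $\Stab(Z)=P_f^\s$ for some $f\in\CA^\s$. A point $z=gP_x$ of $Z$ determines the point $gx$ of the building, which we also call $z$.

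Let $\pi\subset\CA$ be a rational facet. After conjugating $(P_x,D)$ by an element of $N(\bF)$, we may assume that $Z\cap P_\pi P_x/P_x$ is open and dense in $Z$. Put
\[
\widetilde Z_\pi=\{g\in P_\pi\mid gP_x\in Z\},\qquad R_\pi=\CL(\widetilde Z_\pi),\qquad\text{where }\CL(g)=g^{-1}\s(g).
\]
We work modulo a deep congruence subgroup of $P_\pi$. These sets are then finite-dimensional, and $\CL\colon P_\pi\to P_\pi$ is a finite Galois covering with group $P_\pi^\s$.

By (B1), $\widetilde Z_\pi$ is an irreducible component of $\CL^{-1}(P_\pi\cap D)$. Hence $R_\pi$ is an irreducible component of $P_\pi\cap D$. In particular, it is stable under the two-sided action of the connected group $(P_\pi\cap P_x)\times(P_\pi\cap P_{\s x})$.

\begin{proposition}\label{prop:panel}
Let $\pi$ be a rational panel, lying on the wall $H$ of $\CA^\s$. For general $z\in Z$, the following statements hold.
\begin{enumerate}
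\item If $f\notin H$, then $\proj_\pi(z)$ is the rational alcove $\proj_\pi(f)$.
\item If $f\in H$, then $\proj_\pi(z)$ is not a rational alcove.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the image of $\Stab(Z)\cap P_\pi$ in $\overline P_\pi^\s$. By (B1) and Lang's theorem, $\Gamma=\overline P_\pi^\s$ if $f\in H$. If $f\notin H$, then $\Gamma$ is the group of rational points of the Borel subgroup attached to $\proj_\pi(f)$. In that case $\Gamma$ is a proper subgroup, and it fixes no other rational Borel subgroup.

Let $Q\subset\overline P_\pi$ be the image of $P_\pi\cap P_x$. The image of $R_\pi$ in $\overline P_\pi$ contains a dense $(Q,\s(Q))$-double coset $O$. Let $R^\circ\subset R_\pi$ be its preimage. The map $R^\circ\to O$ is a homogeneous fibration. Its fibers are irreducible, because $R^\circ$ is irreducible and the stabilizers are connected by (B1).

Let $\widetilde O\subset\overline P_\pi$ be the preimage of $O$ under the Lang map. Then $\widetilde O/Q$ is a Deligne--Lusztig variety in a partial flag variety, and $\proj_\pi$ maps a dense open subset of $Z$ to it. By \cite[Theorem 2]{BR}, such a variety is reducible exactly when its defining Weyl group coset lies in a proper Frobenius-stable standard parabolic subgroup. Here the only such subgroup is trivial. So there are two cases.

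In the first case, $\widetilde O/Q$ is the finite set of rational Borel subgroups. Then $\proj_\pi(z)$ is one fixed rational alcove for general $z$, and $\Gamma$ fixes it. Hence $f\notin H$, and this alcove is $\proj_\pi(f)$.

In the second case, $\widetilde O/Q$ is irreducible and contains no rational Borel subgroup. Then
\[
(P_\pi^+)^\s\backslash\CL^{-1}(R^\circ)=R^\circ\times_O\widetilde O
\]
is irreducible. So $(P_\pi^+)^\s$ permutes the components of $\CL^{-1}(R^\circ)$ transitively. One of these components is dense in $\widetilde Z_\pi$. It follows that $\Gamma=\overline P_\pi^\s$, and hence $f\in H$.
\end{proof}

\subsection{The position of a general point}
\subsubsection{}
A \emph{sector at $f$} is a connected component $\CS=f+\CC$ of the complement, in $\CA^\s$, of the walls through $f$. The open cone $\CC$ contains exactly $\iota(P_f^\s)$ relative Weyl chambers. A rational alcove is said to be in $\CS$ if it meets $\CS$.

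\begin{proposition}\label{prop:sector}
Let $\CS$ be a sector at $f$. After conjugating $(P_x,D)$ by an element of $N(\bF)$, the following statements hold.
\begin{enumerate}
\item For every rational alcove $c$ in $\CS$, the set $Z\cap P_cP_x/P_x$ is dense in $Z$. Every element of $\widetilde Z_c$ fixes $f$, and $f$ lies in the hull of $c$ and $x$.
\item If an affine root $a$ changes sign on $\CS$, then $a(x)$ and $a(\s x)$ are non-zero and have the sign of $a(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c,c'$ be rational alcoves in $\CS$ which share a rational panel $\pi$. The wall of $\pi$ avoids $f$; say $c=\proj_\pi(f)$. Normalize $x$ so that a general $z\in Z$ has the form $gP_x$ with $g\in P_{c'}$. Proposition \ref{prop:panel} gives
\[
c=\proj_\pi(z)=g\proj_\pi(x)\subset g\CA.
\]
By (B2), $g$ fixes $c$. Thus $g\in P_c$ and $\proj_\pi(x)=c$. In particular, the normalization for $c'$ is also the normalization for $c$, and $c$ lies in the hull of $c'$ and $x$.

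Any rational alcove in $\CS$ is joined to the one at $f$ by a minimal gallery in $\CS$. Each step of this gallery crosses a wall towards $f$. Induction along the gallery proves (1). Here we use that fixing $f$ is a closed condition on the irreducible set $\widetilde Z_c$.

If $a$ changes sign on $\CS$, it vanishes on some rational panel $\pi$ inside $\CS$. Since $\proj_\pi(x)$ is the alcove $\proj_\pi(f)$, we get $a(x)a(f)>0$. The same argument applies to $a\circ\s$, which agrees with $a$ on $\CA^\s$.
\end{proof}

\begin{corollary}\label{cor:index}
We have $\iota(\Stab(Z))\le\breve\iota(P_x)$.
\end{corollary}

\begin{proof}
No $\alpha\in\Phi_x$ changes sign on $\CC$. Otherwise the affine root $\alpha-\alpha(x)$ would change sign on $\CS$ and vanish at $x$. So each $\alpha\in\Phi_x$ is positive, negative or identically zero on $\CC$.

Put $r=\iota(\Stab(Z))$, and choose $\xi_1,\dots,\xi_r\in\CC$ in distinct relative Weyl chambers. Let $\zeta$ be a sufficiently small vector which is regular for $\Phi$. The vectors $\xi_i+\zeta$ lie in distinct chambers of $\Phi$, but all in one chamber of $\Phi_x$. That chamber contains exactly $[\bW_0:\bW_x]$ chambers of $\Phi$.
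\end{proof}

\subsection{Special level}
\subsubsection{}\label{sss:input}
We use two known results on $X_\mu(b)$, for an unramified group at hyperspecial level.
\begin{itemize}
\item Its top-dimensional components have very special stabilizers \cite{HZZ,Nie}. The proof in \cite{Nie} places no restriction on $\operatorname{char}F$.
\item It is equidimensional. See \cite{HaV} and \cite[Theorem 3.4]{HV18} for equal characteristic, and \cite{Tak} for mixed characteristic.
\end{itemize}

\begin{theorem}\label{thm:special}
If $\breve\iota(P_x)=1$, then $\Stab(Z)$ is very special.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:simple}, we may assume that $G$ is adjoint and absolutely simple.

Suppose that $G$ splits over $\bF$. Then $G=J_{b^*}$ for a basic element $b^*$ of an unramified adjoint group $G^*$. All special parahoric subgroups of $G^*(\bF)$ are conjugate. So $X_{P_x,D}(1)$ is equivariantly isomorphic to some $X_\mu(b^*)$, and \S\ref{sss:input} applies.

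Otherwise $\Phi$ has type $A_1$, $B_n$, $C_n$, $F_4$ or $G_2$ \cite[\S4]{Tits}. By Corollary \ref{cor:index}, $f$ is special in $\CA^\s$. This suffices if $\s$ acts trivially on $\bS$, and also in type $A_1$. The remaining cases are treated in the next proposition.
\end{proof}

\begin{proposition}\label{prop:BC}
Suppose that $\Phi$ has type $B_n$ with $n\ge3$, or type $C_n$ with $n\ge2$, and that $\s$ acts non-trivially on $\bS$. If $x$ is special over $\bF$, then $f$ is very special.
\end{proposition}

\begin{proof}
We know that $f$ is special in $\CA^\s$. Assume that it is not very special. We shall deform a general point of one of the components $R_{c'}$ out of that component.

\emph{Step 1: coordinates.} Write $i'=n+1-i$. In standard coordinates we have $\s(v)=(1-v_1,v_2,\dots,v_n)$ in type $B_n$, and $\s(v)_i=\frac12-v_{i'}$ in type $C_n$. In each case $\CA^\s$ has two kinds of special points. Comparing the values of $|\Phi_f|$ shows that $f$ is as in the following table, which also defines roots $\beta,\gamma$ and a number $\epsilon$.
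\[
\begin{array}{c|c|c|c|c}
\Phi&f&\beta&\gamma&\epsilon\\ \hline
B_n&f_i\in\BZ\ \ (i\ge2)&e_1&e_n&1\\
C_{2m}&f_i\in\frac14+\frac12\BZ\ \ (i\le m)&e_m+e_{m'}&e_m-e_{m'}&1\\
C_{2m+1}&f_i\in\frac12\BZ\ \ (i\le m)&2e_{m+1}&2e_m\text{ or }-2e_{m'}&\frac12
\end{array}
\]
Let $\CC$ be the chamber $v_2>\dots>v_n>0$ in the first case, and $v_1>\dots>v_m>0$ in the others. Normalize $x$ as in Proposition \ref{prop:sector} for $\CS=f+\CC$.

Put $a=\gamma-\gamma(f)$. Its zero set $H$ in $\CA^\s$ is a wall of $\CS$. The walls of $\CA$ containing $H$ are exactly the zero sets of $a$, for the one or two listed choices of $\gamma$. For each choice, take $d\in\{\beta,1-\beta\}$ such that
\[
\eta_\pm=\epsilon(a\pm d)
\]
are affine roots. Then $a,d,\eta_+,\eta_-$ and their negatives form a root system of type $B_2$. We have $d=\frac12$ on $\CA^\s$, and $d(\s v)=1-d(v)$ for all $v$.

Both $\eta_-$ and $\eta_+-1$ are negative at $f$ and change sign on $\CS$. Affine roots take integer values at $x$ and $\s x$. So Proposition \ref{prop:sector} gives
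\begin{equation}\label{eq:signs}
\eta_-(y)<0,\qquad\eta_+(y)\le0,\qquad a(y)<0\qquad\text{for }y\in\{x,\s x\}.
\end{equation}
Moreover, $d\le0$ at one of $x,\s x$, and $d\ge1$ at the other.

\emph{Step 2: a residue of rank two.} Choose a generic point $p_0\in H$ deep inside the corresponding face of $\CS$. In relative rank one, $p_0=f$. Let $\pi$ be its rational panel. Let $c$ and $c^-$ be the adjacent rational alcoves of $\CA$, with $c$ in $\CS$.

Move $p_0$ parallel to $\beta^\vee$ until $d=0$. In the third case, also move it slightly to the positive side of the other wall containing $H$, keeping $a=d=0$. Call the resulting point $p$. The walls through $p$ are exactly those of $a,d,\eta_+,\eta_-$. Five consecutive alcoves at $p$ are given by
\begin{gather*}
c_1\colon a>d>0,\qquad c_2\colon d>a>0,\qquad c_3\colon d>-a>0,\\
c_4\colon -a>d>0,\qquad c_5\colon -a>-d>0.
\end{gather*}

The alcoves $c_1$ and $c_2$ lie in the hull of $\CS$. To see this, consider an affine root which is positive on $\CS$. If it is non-constant on $H$, it is large at $p_0$ and hence positive at $p$. If it is constant on $H$, the coordinates show that the passage from $p_0$ to $p$ does not cross its wall. It is then positive at $p$ or equal to one of $a,d,\eta_+$. In all cases it is positive on $c_1$ and $c_2$.

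We can therefore choose a rational alcove $c'$ so deep in $\CS$ that the hull $\Xi$ of $f$ and $c'$ contains $c,c_1,c_2$, for each choice of $\gamma$. By Proposition \ref{prop:sector}(1), the elements of $\widetilde Z_{c'}$ fix $\Xi$. Since $\Xi$ is $\s$-stable, so do the elements of $R_{c'}$. For the same reason, $\Xi$ lies in the hull of $c'$ and $\s x$.

\emph{Step 3: an open double coset.} Take a general $g\in\widetilde Z_{c'}$, and put $r=g^{-1}\s(g)$. We may assume that $R_{c'}$ is the only component of $P_{c'}\cap D$ through $r$.

By \eqref{eq:signs} we have $\proj_\pi(x)=c^-$, and so $\proj_\pi(gx)=gc^-$. This alcove is not rational, by Proposition \ref{prop:panel}(2). Thus $r$ fixes $c$ but moves $c^-$. By (B2), the fixed set of $r$ in $\CA$ lies in $\{a\ge0\}$ for one of the choices of $\gamma$. Fix that choice. Then $r$ fixes $c_1$ and $c_2$, and moves $c_3$.

The galleries $(c_5,c_4,c_3,rc_3,rc_4)$ and $(c_4,c_3,rc_3,rc_4,rc_5)$ have four steps of alternating types. Hence each of them joins opposite alcoves at $p$. By Step 1, one of $x,\s x$ lies in the closed cone at $p$ spanned by $c_5$, and the other lies in the closed cone spanned by $c_4$. It follows that
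\[
(P_p\cap P_x)\,r\,(P_p\cap P_{\s x})
\]
has open image in $\overline P_p$.

\emph{Step 4: the deformation.} Let $E$ be the set of pairs
\[
(h,h')\in(P_p\cap P_x)\times(P_p\cap P_{\s x})\qquad\text{with } hrh'\in P_{c_1}.
\]
By Step 3 and (B1), $E$ is a torsor under a connected group over a dense open subset of the Borel subgroup $P_{c_1}/P_p^+$. So $E$ is irreducible, and $hrh'$ moves $c_2$ for general $(h,h')\in E$.

On the other hand, (B3) gives $P_{c_1}P_{\s x}\subset P_{c'}P_{\s x}$. The cosets $hrh'P_{\s x}$ therefore form an irreducible family in $(P_{c'}P_{\s x}\cap D)/P_{\s x}$ passing through $rP_{\s x}$. By the choice of $r$, this family lies in the image of $R_{c'}$. So $hrh'=r_1k$ with $r_1\in R_{c'}$ and $k\in P_{\s x}$.

The element $r_1$ fixes $c_1$ and $c_2$. Hence $k$ fixes $c_1$ as well as $\s x$. Since $\eta_-(\s x)<0$, the projection of $\s x$ to the common panel of $c_1$ and $c_2$ is $c_2$. So $k$ fixes $c_2$, and therefore $hrh'$ fixes $c_2$ for all $(h,h')\in E$. This is a contradiction.
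\end{proof}

\section{Component stabilizers for $X(\mu,b)_K$}\label{sec:main}

\subsection{The main theorem and its consequences}
We return to arbitrary $G$ and $b$.

\begin{theorem}\label{thm:main}
Suppose that $w_L$ is a factor of $w$, and let $Z$ be an irreducible component of $X_{\le w}(b)$. Then $\Stab(Z)$ is a parahoric subgroup of $J_b(F)$, and
\[
\iota(\Stab(Z))\le|\bW_0|/|\bW_L|.
\]
If $|\bW_L|=|\bW_0|$, then $\Stab(Z)$ is very special.
\end{theorem}

\begin{proof}
The stabilizer is parahoric by Corollary \ref{cor:parahoric}. By Propositions \ref{prop:level} and \ref{prop:levi}, it contains the stabilizer of a component of a variety $X_{P',D'}(1)$ for $J_b$, with $\breve\iota(P')\le|\bW_0|/|\bW_L|$. Apply Corollary \ref{cor:index} and Theorem \ref{thm:special} to $J_b$.
\end{proof}

\begin{corollary}\label{cor:A}
If $w$ is shrunken, then all irreducible components of $X_{\le w}(b)$ and of $X_w(b)$ have very special stabilizers. If \textup{(R)} holds, then the same is true for $X(\mu,b)_K$.
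\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lem:shi} and Theorem \ref{thm:main}, since $X_w(b)$ is open in $X_{\le w}(b)$.

For the second, by \eqref{eq:preimage}, it suffices to show that each $w=w_{\mu'}$ is shrunken. Let $y$ be a point in the facet of $P_K$, and let $\alpha\in\Phi$.

If $\alpha\in\Phi_K$, the wall of direction $\alpha$ through $y$ separates $\fa$ from $w\fa$, because $w$ is the longest element of $\bW_Kw$.

If $\alpha\notin\Phi_K$, then $\alpha(y)\notin\BZ$. We have $wy=t^{\mu''}y$ for some $\mu''\in\bW_0\mu$. By (R), $\alpha(wy)-\alpha(y)$ is a non-zero integer. So a wall of direction $\alpha$ strictly separates $y$ from $wy$, and hence $\fa$ from $w\fa$.
\end{proof}

\begin{corollary}\label{cor:B}
Every irreducible component $Z$ of $X(\mu,b)_K$ satisfies $\iota(\Stab(Z))\le|\bW_0|/|\bW_K|$.
\end{corollary}

\begin{proof}
Each $w_{\mu'}$ in \eqref{eq:preimage} has $w_K$ as a factor.
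\end{proof}

\subsection{Maximality in the basic case}

\begin{proposition}\label{prop:maximal}
Suppose that $G_\ad$ is $F$-simple, $\mu$ is non-central and $b$ is basic. Then the stabilizer of every irreducible component of $X(\mu,b)_K$ is a maximal parahoric subgroup.
\end{proposition}

\begin{proof}
Write $t^\mu\in\bW_a\tau$. We may take $b=\dot\tau$.

We first show that $\supp(t^{\mu'})$ omits at most one $\tau\s$-orbit, for each $\mu'\in\bW_0\mu$. Let $\xi\ne0$ be the vector by which $t^{\mu'}$ translates $\CA$. Suppose that an orbit $O$ is omitted, and let $y$ be the barycenter of the face of $\fa$ of type $\bS\setminus O$. Then $t^{\mu'}\s$ fixes $y$, so $y-\xi=\s y$ lies in the closure of $\fa$. Hence each simple affine root outside $O$ has gradient $\le0$ on $\xi$. If two orbits were omitted, this would hold for all simple affine roots. Their gradients span the dual space and satisfy a relation with positive coefficients, so $\xi$ would vanish.

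Now let $Z$ be a component of \eqref{eq:preimage}, with generic point in $X_w(b)$ for some $w\le w_{\mu'}$. By Proposition \ref{prop:basic}, it suffices to show that $\supp(w)$ omits at most one orbit. Suppose not.

Choose a reduced word for $w_{\mu'}\tau^{-1}$, and a reduced subword for $w\tau^{-1}$. By the previous paragraph, the long word has a letter outside $\supp(w)$. Add this letter to the subword and take the Demazure product. This gives $w'$ with $w<w'\le w_{\mu'}$, whose support $L$ is still a proper subset of $\bS$.

Both $X_w(b)$ and $X_{w'}(b)$ are unions of $J_b(F)$-translates of classical Deligne--Lusztig varieties in $P_L/I$. By the closure relations for those varieties, $Z$ lies in the boundary of a component of $X_{w'}(b)$. So $Z$ is not a component of \eqref{eq:preimage}, a contradiction.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{prop:necessary}
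Suppose that $G$ is split and that \textup{(R)} fails. Then for some $b$, a top-dimensional component of $X(\mu,b)_K$ has a stabilizer which is not special.
\end{proposition}

\begin{proof}
Choose $\mu'\in\bW_0\mu$ orthogonal to a root $\alpha\notin\Phi_K$. Let $b=\mu'(\varpi)$, where $\varpi$ is a uniformizer of $F$. By \eqref{eq:dim}, $X(\mu,b)_\emptyset$ has dimension zero. It maps onto $X(\mu,b)_K$ by \cite[Theorem 1.1]{He16}. So the base point is a top-dimensional component of $X(\mu,b)_K$.

The group $J_b$ is the centralizer of $\mu'$, and $\alpha$ is one of its roots. The stabilizer $J_b(F)\cap P_K$ has all its roots in $\Phi_K$, so it is not special.
\end{proof}

\begin{proposition}\label{prop:counter}
There is a central division algebra of degree $4$ over $F$ whose unit group $G$ has the following property. Let $K=\emptyset$ be its only parahoric level, which is very special, and let $\mu=(1,1,0,0)$. Then for some $b$, a top-dimensional component of $X(\mu,b)_K$ has a stabilizer which is not a maximal parahoric subgroup.
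\end{proposition}

\begin{proof}
Extend the standard basis of $F^4$ by $e_{i+4}=\varpi e_i$. Identify the Iwahori--Weyl group of $\mathrm{GL}_4$ with the group of $4$-periodic permutations of $\BZ$, through $\dot we_i=e_{w(i)}$. The reflection $s_j$ exchanges $j$ and $j+1$. Put $\tau(i)=i+1$.

Let $G$ be the inner form of $\mathrm{GL}_4$ with Frobenius $\mathrm{Int}(\dot\tau)\circ\s$. Then $X(\mu,b)_K$ is the union of the varieties $X_w(b\dot\tau)$ for $\mathrm{GL}_4$, with $w\in\Adm(\mu)\tau$. All these $w$ have length at most $4$. Consider
\[
w=t^{(1,0,1,0)}\tau=s_0s_2\tau^3s_2s_0,\qquad y=\tau^3s_2s_0,\qquad b=\dot y\dot\tau^{-1}.
\]
We have $y(i)=i+4$ for even $i$, and $y(i)=i+2$ for odd $i$. So $\bar\nu_y=(1,1,\frac12,\frac12)$ and $\langle2\rho,\bar\nu_y\rangle=2=\ell(y)$. The group $J_b$ is the product of $\mathrm{GL}_2$, acting on $\langle e_2,e_4\rangle$, and the unit group of a quaternion division algebra.

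By \eqref{eq:dim}, $\dim X(\mu,b)_K\le2$ and $\dim X_y(\dot y)=0$. Apply \S\ref{sss:DL} to $w$ with $s_0$, and then to $s_0w$ with $s_2$. This exhibits an open subset of $X_w(\dot y)$ as a tower of two $\mathbb G_m$-bundles over $X_y(\dot y)$. The closure of the fiber over the base point is therefore a top-dimensional component. Its stabilizer is $J_b(F)\cap I$, which meets $\mathrm{GL}_2(F)$ in an Iwahori subgroup.
\end{proof}

\section{Basic loci at parahoric level}\label{sec:basic}

\subsection{Symplectic groups}
Proposition \ref{prop:sector} carries more information than the numerical bound, as the following case shows.

\begin{proposition}\label{prop:siegel}
Let $G=\mathrm{GSp}_{2g}$, let $P_K$ be a maximal parahoric subgroup, and let $b$ be basic with $J_b$ non-split. Then every irreducible component of $X(\mu,b)_K$ has a special stabilizer.
\end{proposition}

\begin{proof}
For $g=1$, the group $J_b(F)$ has only one parahoric subgroup. Let $g\ge2$. We apply \S\ref{sec:sectors} to $J_b$, using the type $C_g$ coordinates from the proof of Proposition \ref{prop:BC}. The point $x$ is a vertex, so $x\in\frac12\BZ^g$. Since $J_b$ is non-split, $\mu$ is non-central. By Proposition \ref{prop:maximal}, $f$ is a vertex of $\CA^\s$, so $f\in\frac14\BZ^g$.

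Suppose that $f$ is not special. Then $t=f_i-f_j$ lies in $\frac14+\frac12\BZ$ for some $i,j\le g/2$. The roots
\[
\alpha_1=e_i-e_j,\qquad\alpha_2=e_{i'}+e_j,\qquad\alpha_3=e_i+e_{j'},\qquad\alpha_4=e_{i'}-e_{j'}
\]
take the values $t,\ \frac12-t,\ \frac12+t,\ -t$ at $f$. So the hyperplane $v_i-v_j=t$ is not a wall of $\CA^\s$, and we may choose a sector at $f$ which meets it. Each $\alpha_k$ is unbounded in both directions on that sector. By Proposition \ref{prop:sector}(2),
\[
\alpha_k(x)=\lfloor\alpha_k(f)\rfloor+\tfrac12.
\]
Thus $\alpha_k(x)-\alpha_k(f)$ equals $\pm\frac14$, with one sign for $k=1,2$ and the opposite sign for $k=3,4$. This contradicts $\alpha_1+\alpha_2=\alpha_3+\alpha_4$.
\end{proof}

\subsection{Proof of Theorem C}
The group $J_b(\mathbb Q_p)$ has finitely many orbits on the irreducible components of $X(\mu,b)_K$ \cite{HV20}. By ($\dagger$), an orbit $J_b(\mathbb Q_p)/\CJ$ contributes the set $\mathbf I(\mathbb Q)\backslash\mathbf I(\mathbb A_f)/\CJ\mathrm K^p$ of components of the basic locus. The assertions about $\CJ$ are Corollary \ref{cor:B} and Propositions \ref{prop:maximal} and \ref{prop:siegel}. The last of these applies because $J_b$ is non-split in the Siegel case. \qed

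\end{document}
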